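\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\fa}{\mathfrak a}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\bb}{\mathbf b}
\newcommand{\sm}{\mathsf m}
\newcommand{\sd}{\mathsf d}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[The first eigenvalue of large balls]{The first eigenvalue of large balls in symmetric spaces of non-compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krist\'aly determined the first Dirichlet eigenvalue of a ball of large radius $r$ in real hyperbolic space up to the order $r^{-3}$. We obtain an expansion to all orders on every Riemannian symmetric space of non-compact type, of any rank, and compute it explicitly up to the order $r^{-4}$. Up to the order $r^{-7}$ it contains only powers of $r$, as in rank one. In higher rank a term $r^{-8}\ln r$ can follow. We compute its coefficient and show that it is positive, for instance, on ${\rm SL}(n,\mathbb R)/{\rm SO}(n)$ for every $n\geq3$. The proofs combine the spherical transform with a quasimode construction on a compactification of the Weyl chamber.
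\end{abstract}
\maketitle

\section{Introduction and main results}

This paper describes how the first Dirichlet eigenvalue $\lambda_1(B_r)$ of a geodesic ball approaches the bottom of the spectrum as $r\to\infty$. In the hyperbolic space $\mathbb H^n$ of curvature $-1$ the limit is McKean's constant $(n-1)^2/4$, see \cite{McKean}. Two-sided bounds are due to Savo \cite{Savo} and to Borisov and Freitas \cite{BF}; Savo's bounds identify the next term $\pi^2/r^2$. The expansions of Krist\'aly \cite[Theorem 1.1]{Kr}, stated there through harmonic-type sums depending on the parity of $n$, can be written as
\begin{equation}\label{Kristaly}
\lambda_1(B_r)=\frac{(n-1)^2}{4}+\frac{\pi^2}{r^2}\Big(1+\frac\sigma r\Big)^2+o(r^{-3}),\qquad \sigma=\gamma+\Psi\Big(\frac{n-1}2\Big),
\end{equation}
where $\gamma$ is Euler's constant and $\Psi=\Gamma'/\Gamma$.

More recently, Dai, Ennis, Nguyen and Wei \cite{DENW} used \eqref{Kristaly} to study the fundamental gap of horoconvex domains of $\mathbb H^n$, and Park \cite{Park} found the $r^{-3}$ terms of the first two eigenvalues of such domains. Jin \cite{Jin1,Jin2} determined the second term for large balls in conformally compact Einstein manifolds. These expansions do not go beyond $r^{-3}$, and they concern geometries modelled on rank one. In rank one the first eigenfunction of a ball solves an ordinary differential equation. In higher rank the spheres are not homogeneous and the variables do not separate in general; we are not aware of an earlier expansion in that case.

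Let $X=G/K$ be a Riemannian symmetric space of non-compact type and rank $\ell\geq1$, possibly reducible. Let $\fa$ be a Cartan subspace, identified with its dual by the metric. We write $\Sigma$ for the restricted roots, $m_\alpha$ for their multiplicities, $W$ for the Weyl group, $\fa^+$ for the positive chamber, and $\rho=\frac12\sum_{\alpha>0}m_\alpha\alpha$. Let $\Sigma_0^+$ be the set of positive indivisible roots and $d$ its cardinality. Put
$$\nu=\ell+2d,\qquad j=j_{\frac\nu2-1,1},$$
so that $j$ is the first positive zero of the Bessel function $J_{\nu/2-1}$. Our first result is the following.

\begin{theorem}\label{T1}
There are polynomials $P_3,P_4,\dots$, depending only on $X$, such that for every $L\geq3$,
$$\lambda_1(B_r)=|\rho|^2+\frac{j^2}{r^2}+\sum_{k=3}^L\frac{P_k(\ln r)}{r^k}+o(r^{-L})\quad\text{as } r\to\infty.$$
\end{theorem}

To describe the first coefficients, set
$$\sigma_\alpha=\gamma+\ln2+\frac12\Psi\Big(\frac{m_\alpha+2}4\Big)+\frac12\Psi\Big(\frac{m_\alpha+2m_{2\alpha}}4\Big),$$
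$$H_0=\sum_{\alpha\in\Sigma_0^+}\frac{\sigma_\alpha}{|\alpha|^2}\alpha,\qquad \varpi(H)=\prod_{\alpha\in\Sigma_0^+}\ip\alpha H.$$
Let $S$ be the set of unit vectors of $\overline{\fa^+}$, and form $L^2(S)$ with the probability measure proportional to $\varpi^2\dd\omega$. Let $\cH_k$ be the space of $W$-invariant homogeneous polynomials $p$ of degree $k$ such that $\varpi p$ is harmonic. Then $L^2(S)=\bigoplus_{k\geq0}\cH_k$. Denote by $h_k$ the components of $h(\omega)=\ip{H_0}\omega$; thus $h_0$ is the mean of $h$.

\begin{theorem}\label{T2}
The polynomials $P_3,\dots,P_7$ are constant, and if $\ell=1$ all the $P_k$ are constant. Moreover,
$$P_3=2j^2h_0,\qquad P_4=j^2\Big(2h_0^2+|H_0|^2+2j\sum_{k\geq1}\frac{J'_{\nu/2-1+k}(j)}{J_{\nu/2-1+k}(j)}\|h_k\|^2\Big).$$
\end{theorem}

\begin{remark}
(i) For $\mathbb H^n$ we have $\nu=3$, $j=\pi$ and $h=\sigma$. Hence $P_3=2\pi^2\sigma$, which is \eqref{Kristaly}, and $P_4=3\pi^2\sigma^2$. Thus, for $n\neq3$, expanding the square in \eqref{Kristaly} does not give the fourth term, contrary to \cite[Remark 1.1(i)]{Kr}.

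(ii) The rank-one case also follows from the classical formula \eqref{Jost} below. If $|\alpha|=1$, it gives $\lambda_1(B_r)=|\rho|^2+t^2$ with $tr+\arg\bb_\alpha(t)=\pi+O(e^{-r})$. The other elementary case is that of complex $G$, where \eqref{L} gives $\lambda_1(B_r)=|\rho|^2+j^2/r^2$ for all $r$.

(iii) Anker, Bougerol and Jeulin \cite{ABJ} proved that the distance process of the infinite Brownian loop on $X$ rescales to a Bessel process of dimension $\nu$. Their theorem suggests the term $j^2/r^2$, and we use the same ground state transform.

(iv) For ${\rm SL}(3,\mathbb R)/{\rm SO}(3)$ with roots of length one, we have $h=-4\ln2\cos\vartheta$ and $\varpi=c\cos3\vartheta$ on $S=\{|\vartheta|\leq\pi/6\}$. Therefore
$$\lambda_1(B_r)=1+\frac{j_{3,1}^2}{r^2}\Big(1-\frac{864\ln2}{35\pi r}\Big)+O(r^{-4}).$$
\end{remark}

It is natural to expect from Theorem \ref{T2} that the expansion is always a power series. This is false. For $\alpha\in\Sigma_0^+$ let
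$$V_\alpha(y)=\frac{m_\alpha(m_\alpha+2m_{2\alpha}-2)}{4\sinh^2y}+\frac{m_{2\alpha}(m_{2\alpha}-2)}{\sinh^22y}.$$
The regular solution of $-u''+V_\alpha u=t^2u$ is given by the Gaussian hypergeometric function:
$$\psi_\alpha(t,y)=c_t(\sinh y)^{\frac{m_\alpha}2}(\sinh2y)^{\frac{m_{2\alpha}}2}\,{\bf F}\Big(\frac{\rho_\alpha+it}2,\frac{\rho_\alpha-it}2;\frac{m_\alpha+m_{2\alpha}+1}2;-\sinh^2y\Big),$$
where $\rho_\alpha=\frac12m_\alpha+m_{2\alpha}$. We choose $c_t>0$ so that, as $y\to\infty$, the amplitude is $1/|t|$ for real $t\neq0$, and $\psi_\alpha(0,y)\sim y$. Let $\kappa_\alpha$ be the coefficient of $t^4$ in the Taylor series at $0$ of $Q_\alpha(t)^2$, where
$$Q_\alpha(t)=\int_0^\infty\frac{(y^2V_\alpha)'}{y}\,\psi_\alpha(0,y)\psi_\alpha(t,y)\dd y.$$

\begin{theorem}\label{T3}
Let $\ell\geq2$. Then $P_8(\ln r)=\beta\ln r+{\rm const}$, where
\begin{equation}\label{beta}
\beta=\frac{16j^2}{\pi\int_S\varpi^2\dd\omega}\sum_{\alpha\ {\rm simple}}\frac{\kappa_\alpha}{|\alpha|^6}\int_{S\cap\alpha^\perp}|\nabla\varpi|^2\dd\omega
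\end{equation}
and ${\rm d}\omega$ denotes the surface measures $($counting measure in dimension zero$)$. If $\Sigma$ is reduced and its multiplicities belong to $\{1,2,4\}$ but are not all equal to $2$, then $\beta>0$.
\end{theorem}

\begin{remark}
(i) The last assertion covers all split groups of rank at least two. In particular, the number $7$ in Theorem \ref{T2} is optimal. For $\mathbb H^5\times\mathbb H^5$ one finds $\beta=512\pi^{-2}j_{2,1}^2(1-\pi^4/120)$. We do not determine all spaces with $\beta=0$.

(ii) The logarithm is produced where the sphere meets the walls of the chamber. Logarithms at corners are known in other singular perturbation problems, see Costabel and Dauge \cite{CD}. The general method of building quasimodes face by face on a manifold with corners is explained by Grieser \cite{Gr}. The many-body view of symmetric spaces comes from Mazzeo and Vasy \cite{MV}.
\end{remark}

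Section \ref{S2} collects what we need on spherical functions and on the compactification. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}.

\section{Preliminaries}\label{S2}

\subsection{Spherical functions}
Our general references are \cite{GV,He}. Smooth $K$-invariant functions on $X$ are identified with smooth $W$-invariant functions on $\fa$. The operators $\Delta,\nabla$ are Euclidean, and $\cE$ is the Euler vector field. The simple roots give coordinates $y_i=\ip{\alpha_i}H$. Let $\varphi_\lambda$ be the spherical functions and $\phi_\lambda=\varphi_\lambda/\varphi_0$. With $a=(m_\alpha+2)/4$ and $a'=(m_\alpha+2m_{2\alpha})/4$, put
$$\bb_\alpha(t)=\frac{2^{-it}\Gamma(1+it)\Gamma(a)\Gamma(a')}{\Gamma(a+\frac{it}2)\Gamma(a'+\frac{it}2)}=1-i\sigma_\alpha t+O(t^2),\qquad\bb(\lambda)=\prod_{\alpha\in\Sigma_0^+}\bb_\alpha\Big(\frac{\ip\alpha\lambda}{|\alpha|^2}\Big).$$
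We use the following known facts.
\begin{itemize}
\item[(F1)] For real $\lambda$, the $\lambda$-derivatives of order $k\geq0$ of $\phi_\lambda(H)$ are bounded by $|H|^k$. This follows from Harish-Chandra's integral formula.
\item[(F2)] (Harish-Chandra; Gindikin and Karpelevich.) For small complex $\lambda$ and $\min y_i\geq1$,
$$\varpi(i\lambda)e^{\ip\rho H}\varphi_\lambda(H)=c\sum_{w\in W}\det(w)\,\bb(w\lambda)e^{i\ip{w\lambda}H}\big(1+O(e^{-\min y_i})\big),$$
where $c>0$ and the errors are holomorphic in $\lambda$.
\item[(F3)] (Anker \cite{An}.) On $\overline{\fa^+}$, $e^{\ip\rho H}\varphi_0(H)$ is comparable to $\prod_{\alpha\in\Sigma_0^+}(1+\ip\alpha H)$.
\item[(F4)] (Casselman and Mili\v ci\'c \cite[\S\S5--6]{CM}; see also \cite{vdB}.) For some $\eta>0$, on $\{\min y_i>-\eta\}$ the function $e^{\ip\rho H}\varphi_0(H)$ is a finite sum of terms $p(H)A(e^{-y_1},\dots,e^{-y_\ell})$, with $p$ a polynomial and $A\in C^\infty(\mathbb R^\ell)$. These are the convergent expansions along the walls, glued by a partition of unity on $[0,1]^\ell$.
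\end{itemize}

On $\fa^+$ let $\psi=c\,\varphi_0\prod_{\alpha>0}(\sinh\ip\alpha H)^{m_\alpha/2}$. Applying $\varpi(\partial_\lambda)$ to (F2) at $\lambda=0$, we can choose $c$ so that $\psi=\bb(-i\nabla)\varpi$ up to an exponentially small error in closed subcones of $\fa^+$. The linear term of $\ln\bb$ is $-i\ip\lambda{H_0}$. Its quadratic term is $W$-invariant, so the corresponding operator annihilates $\varpi$. Hence, in such cones,
\begin{equation}\label{shift}
\psi(H)=\varpi(H-H_0)+O(|H|^{d-3}).
\end{equation}
On invariant functions, $\cL=\varphi_0^{-1}(\Delta_X+|\rho|^2)\varphi_0$ is given by
\begin{equation}\label{L}
\cL=\Delta+2\nabla\ln\psi\cdot\nabla=\psi^{-1}\Big(\Delta-\sum_{\alpha\in\Sigma_0^+}|\alpha|^2V_\alpha(\ip\alpha H)\Big)\psi.
\end{equation}
It is symmetric for $\psi^2\dd H$. With $q=2\cE\ln\psi-2d$, a function $g$ of $|H|$ satisfies
\begin{equation}\label{radial}
\cL g=g''+(\nu-1+q)g'/|H|.
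\end{equation}

We write $\psi_\alpha=\psi_\alpha(0,\cdot)$, $\phi^\alpha_t$, $\cL_\alpha$, $q_\alpha$ for these objects on the rank-one space with multiplicities $m_\alpha,m_{2\alpha}$ and indivisible root of length one. For real $t$ and $y\geq1$ one has, see \cite{Ko},
\begin{equation}\label{Jost}
t\,|\bb_\alpha(t)|\,\psi_\alpha(t,y)=t\,\psi_\alpha(y)\phi_t^\alpha(y)={\rm Im}\big[\bb_\alpha(t)e^{ity}(1+O(e^{-y}))\big].
\end{equation}
The error bound is uniform in $t$ and holds for all derivatives. In particular $\psi_\alpha(y)-(y-\sigma_\alpha)$ is exponentially small.

\subsection{A compactification}
Let $N$ be the number of simple roots. In the radial compactification of $\fa$, blow up the spheres at infinity of all intersections of root hyperplanes, smallest first. This gives a compact manifold with corners $M$ on which $W$ acts, see Kottke \cite{Kot}. Up to the action of $W$ and a renumbering of the simple roots, each boundary point has a chart with bounded coordinates
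\begin{equation}\label{chart}
t_1=\frac{y_2}{y_1},\ \dots,\ t_{k-1}=\frac{y_k}{y_{k-1}},\ t_k=\frac1{y_k},\quad y_{k+1},\dots,y_N\qquad(t_a\geq0).
\end{equation}
The boundary hypersurfaces, called \emph{faces}, are the $W$-translates of faces $Z_I$ indexed by proper subsets $I$ of the simple roots. One reaches $Z_I$ when the $y_i$, $i\in I$, stay bounded and the others tend to infinity at comparable rates. Thus $\{t_a=0\}$ is $Z_{\{a+1,\dots,N\}}$. Each $Z_I$ is the product of a compact base and the fibre $M_I$. Here and below, the subscript $I$ refers to the symmetric space whose roots are those spanned by the $\alpha_i$, $i\in I$.

The faces with $|I|=m$ are disjoint; let $\xi_m$ be an invariant defining function of their union. Let $1/\tau$ be any smooth positive invariant function which is homogeneous of degree one near infinity, and put $\theta=\sum_{\alpha\in\Sigma_0^+}(1+\ip\alpha H^2)^{-1}$. By \eqref{chart}, up to smooth positive factors,
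$$\tau=\xi_0\cdots\xi_{N-1},\qquad\theta=\xi_0^2,\qquad \xi_0\cdots\xi_{|I|-1}\big|_{Z_I}=\tau_I.$$
Also $\theta|_{Z_I}=\theta_I$, and the fields $\cE$ and $\xi_0^{-1}\partial_{y_i}$ are smooth and tangent to all faces.

On a manifold with corners, $\cP$ denotes the polyhomogeneous functions whose expansion at each face $\{t=0\}$ consists of terms $t^n\ln^pt$ with integers $n,p\geq0$, and finitely many $p$ for each $n$; see \cite{Gr,Me}. On $M$ we also require $W$-invariance. A function of order at least $n$ at $Z_I$ has a \emph{leading part} $\tau^n\sum_pu_p\ln^p\tau$ there, with coefficients $u_p$ defined on $Z_I$. We use three standard facts. A prescribed leading part can be extended off the face. A function whose leading part vanishes gains one order. A series $\sum u_n$ with $u_n\in\tau^n\cP$ has an asymptotic sum in $\cP$ (Borel's lemma). Invariance is achieved by averaging. Note that $\bigcap_n\tau^n\cP$ is the space $\cS$ of invariant Schwartz functions.

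We also need a \emph{half-space case}. It is obtained by replacing $X$, which may now be a point, by $X\times\mathbb H^3$. There is then an extra coordinate $y_0=s$, and $\cL$ becomes
$$\widetilde\cL=\cL+\partial_s^2+\frac2s\partial_s.$$
We restrict to $s\geq0$ and ask functions to be smooth up to $s=0$, but not even in $s$. The set $\{s=0\}$ is not counted as a face, and the term $(1+s^2)^{-1}$ of $\theta$ is replaced by $1/(s+s^2)$.

\subsection{The operator $\cL$ near infinity}

\begin{proposition}\label{Omega}
The function $\Omega=\psi/\prod_{\alpha\in\Sigma_0^+}\psi_\alpha(\ip\alpha H)$ extends to a smooth positive invariant function on $M$, equal to $1$ on $Z_\emptyset$. Moreover $q\in\xi_0C^\infty(M)$.
\end{proposition}

\begin{proof}
Up to a constant, $\Omega$ is $\varphi_0$ divided by the product of its rank-one analogues. By (F4), in a chart \eqref{chart} it is a smooth function times a Laurent monomial in the $t_a$. By (F3) it is bounded above and below, so it is smooth and positive. Its value on $Z_\emptyset$ comes from \eqref{shift}. Finally, $q=\sum_\alpha q_\alpha(\ip\alpha H)+2\cE\ln\Omega$.
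\end{proof}

In particular, all derivatives of $\varphi_0$ are $O(\varphi_0)$. Harish-Chandra's Schwartz space theorem \cite[Chapter 6]{GV} and (F1) therefore show that
$$g\mapsto\widehat g(\lambda)=\int_{\fa^+}g\,\phi_\lambda\,\psi^2\dd H$$
is a topological automorphism of $\cS$. It turns $\cL$ into multiplication by $-|\lambda|^2$. In rank one the inverse is $g=\frac2\pi\int_0^\infty\widehat g(t)\phi_t^\alpha\,t^2|\bb_\alpha(t)|^{-2}\dd t$. For $p\in\cH_k$ define
$$U_p(H)=(\varpi p)(\partial_\lambda)\big[\varpi(\lambda)\phi_\lambda(H)\big]_{\lambda=0}.$$

\begin{proposition}\label{Liouville}
\begin{itemize}
\item[(i)] $\cL U_p=0$, $|U_p|\leq C|H|^k$, and $R^{-k}U_p(RH)\to c_kp(H)$ on $\fa^+$ as $R\to\infty$, with $c_k\neq0$.
\item[(ii)] If $g\in\cS$ and $\int_{\fa^+}gU_p\psi^2=0$ for all $k$ and all $p\in\cH_k$, then $g\in\cL\cS$.
\item[(iii)] A smooth invariant solution of $\cL u=0$ with $u=o(|H|)$ is constant.
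\end{itemize}
\end{proposition}

\begin{proof}
(i) The equation holds because $\varpi p$ is harmonic, and the bound follows from (F1). By (F2) and \eqref{shift}, $\varpi(\lambda)\phi_{\lambda/R}(RH)$ tends to a non-zero multiple of $\varpi(H)^{-1}\sum_w\det(w)e^{i\ip{w\lambda}H}$, locally uniformly in complex $\lambda$. Now apply $(\varpi p)(\partial_\lambda)$ at $0$.

(ii) The Taylor series of $\varpi\widehat g$ is skew, and by hypothesis it is orthogonal to all skew harmonic polynomials in the Fischer pairing. So it is divisible by $|\lambda|^2$. The quotient is skew, hence divisible by $\varpi$. Thus the Taylor series of $\widehat g$ is divisible by $|\lambda|^2$, and $\widehat g/|\lambda|^2\in\cS$.

(iii) The invariant tempered distribution $\widehat g\mapsto\int ug\psi^2$ is annihilated by $|\lambda|^2$. It therefore depends only on a finite jet of $\widehat g$ at $0$, modulo $|\lambda|^2$. By the argument in (ii), $u$ is a finite sum of functions $U_p$. By (i), only the degree $0$ can occur.
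\end{proof}

\begin{proposition}\label{normal}
For every Laurent monomial $\sm$ in the $\xi_m$, the operator $\cL$ maps $\sm\cP$ to $\sm\theta\cP$. On leading parts it acts as $\varpi^{-1}\Delta\varpi$ at $Z_\emptyset$. At $Z_I$, $I\neq\emptyset$, it acts as $\cL_I$ on each coefficient, fibre by fibre. Also $\Omega|_{Z_I}=\Omega_I$. All this remains true in the half-space case.
\end{proposition}

\begin{proof}
We have $\cL=\Delta+2\nabla\ln\Omega\cdot\nabla+\sum_\alpha(2+q_\alpha)\ip\alpha H^{-1}\partial_\alpha$. If $u$ is invariant, $\partial_\alpha u$ vanishes on the wall $\alpha^\perp$, whose closure is transversal to the faces. So the division by $\ip\alpha H$ preserves smoothness. The term $2s^{-1}\partial_s$ is accounted for in $\theta$. Now \eqref{chart} gives the mapping property.

Leading parts can be computed at interior points of a face. At $Z_\emptyset$ we use \eqref{shift}. At $Z_I$, derivatives orthogonal to $\fa_I$, derivatives of $\tau$ and the terms of the roots outside $\fa_I$ all gain an order. It remains to identify $\Omega|_{Z_I}$. By \eqref{L}, $\Delta\psi=\sum|\alpha|^2V_\alpha\psi$. The leading part of this equation says that $\cL_I(\Omega|_{Z_I}/\Omega_I)=0$. The quotient is bounded, hence constant on each fibre by Proposition \ref{Liouville}(iii). It equals $1$ on $Z_I\cap Z_\emptyset$.
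\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

We first solve the model problems on the faces. Propositions \ref{flat} and \ref{fibre} and their proofs are to be read for functions with values in a Fr\'echet space; all the steps remain valid for such functions. In particular, the data may depend polyhomogeneously on a point of the base of a face. The solution then does too, with the same orders of vanishing. The inductions use this form of the statements.

\subsection{The Euclidean problem}
Let $D=\{x\in\overline{\fa^+}:|x|\leq1\}$. This is a curvilinear simplex, whose facets are defined by $x_i=\ip{\alpha_i}x$ and $x_0=(1-|x|^2)/2$. Let $(Y,\Pi)$ be either $(S,\varpi)$ or $(D,x_0\varpi)$. Blow up the strata $\{x_i=0,\ i\in I\}$ of $Y$, smallest first. Denote the result by $\widehat Y$, and let $\sd$ be the product of the defining functions of its faces. Then $\sd$ is comparable to $\min x_i$, and $Z_\emptyset=\widehat S$.

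\begin{proposition}\label{flat}
\begin{itemize}
\item[(i)] Let $A$ be the Laplacian of $Y$ plus a real constant, and $\ker A$ its Dirichlet kernel. For each $g\in\Pi\sd^{-2}\cP(\widehat Y)$ there is $v\in\Pi\cP(\widehat Y)$ with $Av-g\in\ker A$.
\item[(ii)] Let $n\in\mathbb Z$, and let $g=|H|^{n-2}\sum_pg_p\ln^p|H|$ be a finite sum with $g_p\in\varpi\sd^{-2}\cP(\widehat S)$. Then $\Delta v=g$ on $\fa^+$ for a finite sum $v=|H|^n\sum_pv_p\ln^p|H|$ with $v_p\in\varpi\cP(\widehat S)$.
\end{itemize}
\end{proposition}

\begin{proof}
By odd reflection, $\ker A\subset\Pi C^\infty$. First, (i) for $S$ implies (ii). Indeed, (i) with $A=\Delta_S+n(n+N-2)$ removes the highest power of $\ln|H|$ from $g$, up to a term $|H|^{n-2}e\ln^p|H|$ with $e\in\ker A$. That term is the Laplacian of $|H|^ne$ times a polynomial in $\ln|H|$. We then descend in $p$.

We prove (i) by induction on $\dim Y$; it is trivial for a point. For every monomial $\sm$ in the defining functions, $A$ maps $\sm\Pi\cP$ to $\sm\Pi\sd^{-2}\cP$. At the face over the stratum $I$, it acts on leading parts as the Laplacian of the normal cone. This cone is a fixed Weyl chamber of dimension $|I|\leq\dim Y$, because the unit sphere is orthogonal to the walls. So (ii) holds for it by induction. We can thus improve the order of the error by one at this face, without losing order at the faces over smaller strata.

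Given $L$, do this $L$ times at each face, in order of decreasing $|I|$. We get $v_L\in\Pi\cP$ with $Av_L-g\in\Pi\sd^{L-2}\cP$. The skew extension of this error is of class $C^{L-3}$ on the sphere or closed ball. Solve it away there, modulo $\ker A$, with the Dirichlet condition in the case of the ball. We obtain a solution $v$ with $(v-v_L)/\Pi\in C^{L'}(Y)$, where $L'\to\infty$ with $L$.

Two such solutions are continuous and vanish on $\partial Y$, so by reflection they differ by an element of $\ker A$. Hence one $v$ serves for all $L$. The logarithmic terms of $v_L$ of a given order at a given face are then independent of $L$ for large $L$. Taylor's formula applied to $(v-v_L)/\Pi$ shows that $v\in\Pi\cP$.
\end{proof}

\subsection{The problem on the fibres}
Consider the weights
\begin{equation}\label{weights}
\sm=\tau^n\xi_0\cdots\xi_{m-1},\qquad n\geq1,\quad0\leq m<N.
\end{equation}
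The weight $\sm\xi_m$ is again of this form, and $N$ such steps gain a factor $\tau$.

\begin{proposition}\label{fibre}
The following statements hold, also in the half-space case.
\begin{itemize}
\item[(i)] For $\sm$ as in \eqref{weights} and $g\in\sm\theta\cP$ there is $u\in\sm\cP$ with $\cL u-g\in\sm\xi_m\theta\cP$.
\item[(ii)] For $g\in\tau\theta\cP$ there is $u\in\tau\cP$ with $\cL u=g$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $N$. For $m=0$, (i) follows from Propositions \ref{normal} and \ref{flat}(ii). For $m\geq1$, the coefficients of the leading part of $g$ at $Z_I$, $|I|=m$, belong to $\tau_I\theta_I\cP$. We solve for them by (ii) on $M_I$ and extend the solutions. This proves (i).

By (i) and Borel's lemma, it suffices to prove (ii) when $g$ vanishes to infinite order at all faces. In the half-space case, first solve $(\partial_s^2+\cL)(su)=sg$ as a formal series $su=\sum_{k\geq2}s^ku_k(H)$. The $u_k$ are Schwartz functions, so Borel's lemma makes the error flat at $s=0$. Its even extension is a Schwartz function for $X\times\mathbb H^3$. We may thus assume that we are not in the half-space case and that $g\in\cS$.

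Let $p\in\cH_k$ and $n=\nu-2+k\geq1$. The function $\varpi p|H|^{2-\nu-2k}$ is harmonic, being a Kelvin transform. So (i) and Borel's lemma give $u_p$ with
$$\cL u_p\in\cS,\qquad u_p-p|H|^{2-\nu-2k}\in\tau^n\xi_0\cP\ \text{ near infinity}.$$
Let $\zeta_R=\zeta(|H|/R)$, where $\zeta$ has compact support and equals $1$ near $0$. If $\cL u\in\cS$ and $p'\in\cH_{k'}$, Green's formula gives
$$\int_{\fa^+}U_{p'}(\cL u)\psi^2=-\lim_{R\to\infty}\int_{\fa^+}U_{p'}(2\nabla\zeta_R\cdot\nabla u+u\cL\zeta_R)\psi^2.$$
For $u\in\tau^{\nu-2+k}\cP$, the last integral is $O(R^{k'-k})$ up to logarithms, by \eqref{radial}. So the limit vanishes if $k'<k$. For $k'=k$ an extra factor $\xi_0$ also makes it vanish, since $\int_{|H|<R}\xi_0\psi^2=O(R^{\nu-1})$. Hence, for $u=u_p$ and $k'=k$, Proposition \ref{Liouville}(i) and dominated convergence give the limit
$$-c_k(\nu-2+2k)\int_Spp'\varpi^2\dd\omega.$$
The matrix of these moments is therefore block triangular with invertible diagonal blocks. Choose $p_k\in\cH_k$ recursively, and an asymptotic sum $u\sim\sum_ku_{p_k}$, so that all moments of $g-\cL u$ vanish. By the estimate above, the tail of the sum does not affect any given moment. Proposition \ref{Liouville}(ii) completes the proof.
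\end{proof}

\subsection{The quasimode}
For large $r$ and $|H|\leq r$ put
$$\e=\frac1r,\qquad x=\e H,\qquad s=\frac{r^2-|H|^2}{2r},\qquad\text{so that}\quad r=s+\sqrt{s^2+|H|^2},\quad x_0=\e s.$$
The family of all large balls is thus a neighbourhood of infinity in $\fa\times[0,\infty)$. From now on $M,Z_I,\theta,\cP$ refer to this half-space case, with $I\subsetneq\{0,\dots,\ell\}$ and $\tau=\e$. The variable $x$ identifies $Z_\emptyset$ with $\widehat D$, and $\Pi=x_0\varpi$.

We seek $f=\e s\chi$ and $\mu=\mu(\e)$ such that $(\cL+\mu\e^2)f$ is small, where $\cL$ acts at fixed $r$. At fixed $r$ we have $\nabla s=-\e H$, $|\nabla s|^2=1-2\e s$ and $\cL s=-\e(\nu+q)$. Hence $\cL f=\e s\cT\chi$, where, in the variables $(H,s)$,
\begin{equation}\label{T}
\cT=\widetilde\cL-\frac\e s(2\cE+\nu+q)(1+s\partial_s).
\end{equation}
The operator $\cT$ commutes with functions of $\e$. The last term of \eqref{T} and multiplication by $\e^2$ both map $\sm\cP$ to $\sm\xi_1\cdots\xi_\ell\theta\cP$. So they do not affect leading parts at $Z_I$ for $I\neq\emptyset$. At $Z_\emptyset$, $\cT$ acts on leading parts as $\e^2\Pi^{-1}\Delta_x\Pi$.

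Let $f_0(t)=ct^{1-\nu/2}J_{\nu/2-1}(jt)$, normalized by $f_0'(1)=-1$, and regard it as a function of $t=|x|$. Put $\chi_0=f_0/x_0$ and $g_0=-f_0'(t)/t$. Both are smooth on the closed unit ball, and $\chi_0>0$ there. By \eqref{radial},
\begin{equation}\label{start}
(\cL+j^2\e^2)f_0=-\e^2qg_0,\qquad\text{so}\qquad(\cT+j^2\e^2)\chi_0=-\frac\e sqg_0\in\e\theta\cP.
\end{equation}

Suppose that $\chi\in\chi_0+\e\cP$ and $\mu(\e)\in j^2+\e\cP$ have an error $(\cT+\mu\e^2)\chi\in\sm\theta\cP$, with $\sm$ as in \eqref{weights}. If $m\geq1$, Proposition \ref{fibre}(i) gives a correction of $\chi$ in $\sm\cP$ which improves the error to $\sm\xi_m\theta\cP$. If $m=0$, the leading part of the error at $Z_\emptyset$ is $\e^{n+2}\sum_pE_p\ln^p\e$ with $E_p\in\sd^{-2}\cP(\widehat D)$. The Dirichlet kernel of $\Delta+j^2$ on $D$ is spanned by the positive function $\Pi\chi_0=\varpi f_0$. So Proposition \ref{flat}(i) gives $u_p\in\cP(\widehat D)$ and constants $a_p$ with
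$$(\Delta+j^2)(\Pi u_p)=-\Pi E_p-a_p\Pi\chi_0.$$
Add an extension of $\e^n\sum u_p\ln^p\e$ to $\chi$, and add $\e^n\sum a_p\ln^p\e$ to $\mu$. The error improves to $\sm\xi_0\theta\cP$.

Iterating from \eqref{start}, summing by Borel's lemma and taking real parts at each step, we obtain
\begin{equation}\label{quasi}
\chi=\chi_0+\chi_1,\quad\chi_1\in\e\cP,\qquad\mu\sim j^2+\sum_{k\geq1}\e^kP_{k+2}(\ln r),
\end{equation}
such that $g=(\cL+\mu\e^2)f$ is $O(\e^\infty)$ with all derivatives.

Let $\tilde f=f-\frac12s^2g$. For large $r$ we have $\tilde f\geq c\e s$ with $c>0$. Since $|\nabla s|^2=1-2\e s$, we also have $(\cL+\mu\e^2)\tilde f=s\,O(\e^\infty)$. Thus $u=\varphi_0\tilde f$ is positive in $B_r$, vanishes on $\partial B_r$, and satisfies
$$|(\Delta_X+|\rho|^2+\mu\e^2)u|\leq O(\e^\infty)\,u.$$
Integrating against the positive first eigenfunction (Barta's argument) gives $\lambda_1(B_r)=|\rho|^2+\mu\e^2+O(\e^\infty)$. Together with \eqref{quasi}, this proves Theorem \ref{T1}. \qed

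\section{Proof of Theorem \ref{T2}}\label{S4}

We keep the quasimode \eqref{quasi}. After dividing it by a function of $\e$, we may assume that $\chi_1$ vanishes at a fixed interior point $x_*$ of $D$, for every $\e$.

\subsection{The profile where the sphere meets a wall}
Fix $\alpha$. From $q_\alpha\psi_\alpha=2y\psi_\alpha'-2\psi_\alpha$ and $\psi_\alpha''=V_\alpha\psi_\alpha$ we get
\begin{equation}\label{Lq}
\cL_\alpha q_\alpha=2(y^2V_\alpha)'/y,\qquad\widehat{\cL_\alpha q_\alpha}=2|\bb_\alpha|Q_\alpha.
\end{equation}
These are even Schwartz functions, and so is $n_\alpha=-4Q_\alpha/(\pi|\bb_\alpha|)$. By the inversion formula, $q_\alpha-\int_0^\infty n_\alpha\phi_t^\alpha\dd t$ is annihilated by $\cL_\alpha$. It is therefore constant, and the constant is zero because both terms vanish at infinity. Consequently,
$$F(y,s)=\int_0^\infty\frac{n_\alpha(t)}{t^2}\big[(e^{-ts}-1)\phi_t^\alpha(y)+ts\big]\dd t$$
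is smooth for $s\geq0$ and satisfies
\begin{equation}\label{F}
(\cL_\alpha+\partial_s^2)F=q_\alpha,\qquad F(y,0)=0.
\end{equation}

\begin{proposition}\label{profile}
For $y,s\geq0$ one has $|F|\leq Cs\ln(2+y+s)$. In each sector $0\leq s\leq Cy$, the function $F-n_\alpha(0)s\ln|s-iy|$ has a differentiable asymptotic expansion at infinity in smooth homogeneous functions of degrees $1,0,-1,\dots$
\end{proposition}

\begin{proof}
By (F1), the bracket in the definition of $F$ is $O(ts\min\{1,t(y+s)\})$. This gives the bound.

For ${\rm Re}\,z\geq0$ let $\Lambda(z)$ be the Hadamard finite part of $\int_0^\infty t^{-3}n_\alpha\bb_\alpha e^{-tz}\dd t$. By \eqref{Jost}, up to exponentially small errors in the sector,
$$(y-\sigma_\alpha)(F-cs)={\rm Im}\,[\Lambda(s-iy)-\Lambda(-iy)]$$
for a constant $c$. Integration by parts expands $\Lambda'''(z)=-\int_0^\infty n_\alpha\bb_\alpha e^{-tz}\dd t$ in negative powers of $z$. Integrating three times, we see that $\Lambda(z)+B(z)\ln z$ expands in integer powers of $z$ of degree at most two, where
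$$B(z)=n_\alpha(0)\big(\tfrac12z^2+i\sigma_\alpha z\big)+c',\qquad c'\in\mathbb R.$$
Since ${\rm Im}\,B(s-iy)=-n_\alpha(0)s(y-\sigma_\alpha)$, the claim follows.
\end{proof}

\subsection{The quasimode at the faces}
By \eqref{start}, up to an error of infinite order,
$$(\cT+\mu\e^2)\chi_1=\frac\e sqg_0-(\mu-j^2)\e^2\chi_0.$$
We take leading parts of order one. Their coefficients grow at most like powers of a logarithm on the fibres, so Proposition \ref{Liouville}(iii) yields two facts.
\begin{itemize}
\item[(A)] If $0\notin I\neq\emptyset$, the leading part of $\chi_1$ at $Z_I$ is constant on the fibres. Indeed, the right-hand side has order two there.
\item[(B)] At $Z_{\{0,i\}}$, with $\alpha=\alpha_i$, the leading part of $s\chi_1$ is $\e\big(|\alpha|^{-2}F(y_i,|\alpha|s)+Cs\big)$. Here $C$ is a polynomial in $\ln\e$ depending only on the base point. Indeed, $qg_0=q_\alpha$ on this face. After subtracting the term with $F$ we have, by \eqref{F}, a solution of the homogeneous equation which vanishes at $s=0$. Extend it oddly and divide by $s$.
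\end{itemize}

At the faces with $|I|\leq1$ we use full expansions in $\e$. At $Z_\emptyset$ we hold $x$ fixed. At $Z_{\{i\}}$ we hold $y_i=x_i/\e$ and $x'$ fixed, where $x'$ is the projection of $x$ onto the wall if $i\geq1$, and $x'=x/|x|$ if $i=0$. We say that a function has \emph{polynomial type} if, for every $i\geq0$, each coefficient at $Z_{\{i\}}$ is a polynomial in $y_i$ plus a term decaying exponentially as $y_i\to\infty$. Smooth functions of $x$ have this property, and it is preserved by products.
\begin{itemize}
\item[(C)] The functions $\psi f$, $\psi$ and $q\psi=2(\cE-d)\psi$ have polynomial type.
\end{itemize}
To see this, use the second form of \eqref{L}. For $i\geq1$ we have $\Delta=|\alpha_i|^2\partial_{y_i}^2+\e^2\Delta_{x'}$, and the potentials of the other roots have infinite order. So $\partial_{y_i}^2-V_{\alpha_i}$ maps each coefficient of $\psi f$ or $\psi$ to a combination of $x'$-derivatives of earlier ones. As $V_{\alpha_i}$ decays exponentially, (C) follows by induction. For $i=0$ all potentials have infinite order, and we argue in the same way with
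$$\Delta=(1-2\e s)\partial_s^2-\e\ell\partial_s+\e^2(1-2\e s)^{-1}\Delta_S.$$

By (C) and Proposition \ref{Omega}, the coefficients of $\chi$ at $Z_{\{i\}}$ expand at infinity without $\ln y_i$. The joint expansion of $\chi$ at $Z_\emptyset\cap Z_{\{i\}}$ thus consists of terms
\begin{equation}\label{match}
c(x')\,\e^ay_i^{a-b}\ln^p\e=c(x')\,\e^bx_i^{a-b}\ln^p\e.
\end{equation}

\subsection{Absence of logarithms}
The next result proves the first assertion of Theorem \ref{T2}.

\begin{proposition}\label{nolog}
No term $\e^k\ln^p\e$ with $p\geq1$ and $k\leq5$ occurs in $\mu$ or in the expansions of $\chi$ at the faces with $|I|\leq1$. If $\ell=1$, this holds for every $k$.
\end{proposition}

\begin{proof}
Suppose that such a term occurs, with $k$ minimal. Let $a$ be its coefficient in $\mu$, and $v$ its coefficient in $\chi$ at $Z_\emptyset$. The expansions of $\cT$ contain no logarithms, so
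$$(\Delta+j^2)(\Pi v)=-a\Pi\chi_0\quad\text{in the interior of }D.$$
For the same reason, the coefficient at $Z_{\{i\}}$ is a regular solution of the homogeneous ordinary differential equation on the fibre. So it does not depend on $y_i$. By \eqref{match} and minimality, $v$ is locally bounded at the open facets of $D$, and these coefficients are its boundary values. It therefore suffices to prove that $a=0$ and $v=0$.

Since $\chi_1\in\e\cP$, we have $v\in\sd^{1-k}\cP(\widehat D)$. Thus $v$ has order at least $-4$ at the faces with $|I|\geq2$; there are none if $\ell=1$. A term of order exactly $-4$ requires $k=5$. It also requires a term of degree $-4$ with a logarithm in the expansion at infinity of the leading part of $\chi_1$ at $Z_I$. For $|I|=2$ this is excluded by (A), (B) and Proposition \ref{profile}.

Hence $v$ has orders at least $0$, $-3$, $-4$ for $|I|=1$, $|I|=2$, $|I|\geq3$, respectively. Near the face $I$ of $\widehat D$, with defining function $t$, the measure $\Pi^2\dd x$ is $O(t^{3|I|})\dd t/t$. It follows that
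$$\int_D|v|\,\sd^{-2}\Pi^2\dd x<\infty.$$
Let $e$ be a smooth skew function on the closed ball which vanishes on the sphere. Then $|e|+\sd|\nabla e|\leq C\Pi$ on $D$. We can therefore cut off near $\partial D$, use Green's formula and pass to the limit:
$$\int_D\Pi v\,(\Delta+j^2)e=-a\int_D\Pi\chi_0\,e.$$
The choice $e=\Pi\chi_0$ gives $a=0$. Every test function in the interior of $D$ which is orthogonal to $\Pi\chi_0$ has the form $(\Delta+j^2)e$. So $v$ is a multiple of $\chi_0$, and $v(x_*)=0$ gives $v=0$.
\end{proof}

\subsection{The coefficients $P_3$ and $P_4$}
Put $f_1=f-f_0=\e s\chi_1$. By (A), both $f_1$ and $\nabla_xf_1=(\nabla_H-x\partial_s)(s\chi_1)$ have order at least one at every face. Write $f\sim f_0+\e f^{(1)}+\e^2f^{(2)}+\cdots$ at $Z_\emptyset$. Then $f^{(1)}$, $\nabla f^{(1)}$ and $\sd\nabla f^{(2)}$ belong to $\cP(\widehat D)$, and by integration so does $f^{(2)}$. By (C) the coefficients are smooth up to the open facet $\{x_0=0\}$. Hence $f^{(1)},\nabla f^{(1)},f^{(2)}$ are bounded by a polynomial in $|\ln\min_{i\geq1}x_i|$.

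Substitute $x=z+\e H_0$ and re-expand, obtaining $f\sim f_0(z)+\e u_1(z)+\e^2u_2(z)+\cdots$. The same bound holds for $u_1,\nabla u_1,u_2$. By \eqref{shift} and \eqref{L},
$$(\Delta_z+\mu)(\varpi(z)f)=0\quad\text{modulo }\e^3.$$
The functions $\varpi u_1,\varpi u_2$ vanish continuously on the walls, so they extend by odd reflection to smooth solutions in the open ball. We may therefore separate variables. Write $\sqrt\mu=j(1+b_1\e+b_2\e^2+\cdots)$, $t=\sqrt\mu|z|/j$ and $\omega=z/|z|$. Up to a scalar factor and modulo $\e^3$,
$$f=f_0(t)+\sum_{k\geq1}\big(\e Y_k(\omega)+\e^2\widetilde Y_k(\omega)\big)R_k(t),\qquad R_k(t)=\frac{t^{1-\nu/2}J_{\nu/2-1+k}(jt)}{J_{\nu/2-1+k}(j)},$$
with $Y_k,\widetilde Y_k\in\cH_k$. The denominators are positive, since the first zero of a Bessel function increases with its order.

The boundary $|z+\e H_0|=1$, on which $f=0$, is given by
$$t=1+\e(b_1-h)+\e^2\big(b_2-b_1h+\tfrac12(h^2-|H_0|^2)\big)+O(\e^3).$$
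By dominated convergence, $u_1,\nabla u_1,u_2$ take their boundary values in $L^2(S)$. Recall that $f_0'(1)=-1$, and hence $f_0''(1)=\nu-1$. The terms of order $\e$ in the boundary condition give $b_1=h_0$ and $Y_k=-h_k$. The mean of the terms of order $\e^2$ gives
$$b_2=\tfrac12(h_0^2+|H_0|^2)+\sum_{k\geq1}\Big(\frac\nu2-1+R_k'(1)\Big)\|h_k\|^2.$$
The series converges by Parseval's identity. Since $P_3=2j^2b_1$ and $P_4=j^2(b_1^2+2b_2)$, the proof is complete. \qed

\section{Proof of Theorem \ref{T3}}\label{S5}

Put $\psi_\e(x)=\e^d\psi(x/\e)$. By \eqref{start} and Green's formula,
\begin{equation}\label{identity}
(\mu-j^2)\int_Dff_0\psi_\e^2\dd x=\int_Dfqg_0\psi_\e^2\dd x+O(\e^\infty).
\end{equation}
As $\int_0^1f_0^2t^{\nu-1}\dd t=1/(2j^2)$, the integral on the left tends to $(2j^2)^{-1}\int_S\varpi^2\dd\omega$. We insert $f=f_0+f_1$ and find the logarithms of order at most six.

\subsection{Localization}
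The term $f_0$ produces no logarithm in either integral. Indeed, by (F4), $\psi^2$ and $q\psi^2=(\cE-2d)\psi^2$ are finite sums of terms $p(H)A_I((y_i)_{i\in I})$. Here $I\subset\{1,\dots,\ell\}$, $p$ is a polynomial, and $A_I=O(\exp(-\sum_{i\in I}y_i))$. Integrate first over the slices of $D$ on which $(x_i)_{i\in I}$ is fixed. For each homogeneous part of $p$, this gives $A_I$ times a power of $\e$ times a function of $(x_i)_{i\in I}$ that is smooth near $0$. Its Taylor series yields an expansion in pure powers of $\e$.

For $f_1$ we use the push-forward theorem of Melrose \cite{Me}: if $E$ is polyhomogeneous on $M$, then $\int_DE\dd x$ is polyhomogeneous in $\e$. The order of the density $E\dd x$ at $Z_I$ means the order of $E$ plus $|I|$. We call the density \emph{regular} if $E$ has polynomial type, and the density has no $\ln\e$ up to order six at the faces with $|I|\leq1$. We need two observations.
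\begin{itemize}
\item[(a)] Away from the strata of $D$ of codimension two, the integral of a regular density has no logarithms up to order six. Near a facet, the expansion of the integral consists of the finite-part integrals of the coefficients at $Z_\emptyset$ and $Z_{\{i\}}$, and of logarithms produced by terms $x_i^{-1}$ in the joint expansion. Polynomial type excludes such terms.
\item[(b)] Suppose that $E\dd x$ has order at least seven at every $Z_I$ with $I\supset\{i,i'\}$, where $i\neq i'$. Let $\zeta$ be smooth, zero near $0$ and one on $[1,\infty)$. Then multiplying $E$ by $\zeta((x_i+x_{i'})/\eta)$ changes the coefficients of the integral up to order six by $o(1)$ as $\eta\to0$.
\end{itemize}
To prove (b), read these coefficients from the poles of $\iint\e^{-z-1}E\dd x\dd\e$ in ${\rm Re}\,z<7$. In a chart \eqref{chart}, the integrals in the variables $t_a$ of the faces with $I\supset\{i,i'\}$ converge absolutely for such $z$. Only the other $t_a$ require continuation. If there are any, $x_i+x_{i'}$ is the product of the former variables and a smooth positive function. So the cutoff has derivatives in the other $t_a$ bounded uniformly in $\eta$, and dominated convergence applies.

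By Proposition \ref{Omega}, $\psi_\e^2\dd x$ has order at least $3|I|$ at $Z_I$ if $0\notin I$, and at least $3|I|-2$ if $0\in I$. The function $f_1$ has order at least one and two, respectively. So $f_1\psi_\e^2\dd x$ has order at least six at the faces $Z_{\{0,i\}}$, and at least seven at all other faces with $|I|\geq2$. By (C), Proposition \ref{nolog} and $q\in\xi_0C^\infty$, the densities
$$\e f_1f_0\psi_\e^2\dd x\qquad\text{and}\qquad E\dd x=f_1qg_0\psi_\e^2\dd x$$
are regular. By (a) and (b), the integral of the first has no logarithm up to order six. Since $\mu-j^2=O(\e)$, the only logarithms of order at most six on the left of \eqref{identity} come from $\e^6P_8(\ln r)$.

For $E\dd x$, use (b) to cut off near all sets $\{x_i=x_{i'}=0\}$ with $i,i'\geq1$; these cutoffs are removed at the end. Near $S\cap\alpha^\perp$, $\alpha=\alpha_i$, use as coordinates $y=y_i$, $|\alpha|s$ and the direction $\omega$ of the projection of $x$ onto $\alpha^\perp$. We now write $s$ for $|\alpha|s$. At $Z_{\{0,i\}}$ the leading part of $\psi_\e$ is $\e\psi_\alpha(y)|\nabla\varpi(\omega)|/|\alpha|$, and that of ${\rm d}x$ is $\e^2|\alpha|^{-2}\dd y\dd s\dd\omega$. By (B), the leading part of $E\dd x$ is
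\begin{equation}\label{edge}
\e^6|\alpha|^{-6}|\nabla\varpi(\omega)|^2\big(F(y,s)+Cs\big)q_\alpha\psi_\alpha^2\dd y\dd s\dd\omega,
\end{equation}
with $C$ a polynomial in $\ln\e$ depending on $\omega$.

The density \eqref{edge} is regular, because its coefficients at the adjacent faces are leading parts of those of $E\dd x$. The difference of the two densities has order at least seven at $Z_{\{0,i\}}$. By (a) and (b), the logarithms we seek are those of the integrals of \eqref{edge} over $0\leq y,s\leq R$, where $R=c/\e$ and $c>0$ is small.

\subsection{The integral of the profile}
We claim that the only logarithmic term of order $R^0$ in
$$\int_0^R\!\!\int_0^R(F+Cs)q_\alpha\psi_\alpha^2\dd y\dd s$$
is $\frac8\pi\kappa_\alpha\ln R$. In view of \eqref{identity} and \eqref{edge}, this gives \eqref{beta}.

Up to an exponentially small error, $q_\alpha\psi_\alpha^2=2\sigma_\alpha(y-\sigma_\alpha)$. Hence $Cs$ contributes only positive powers of $R$. Write
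$$F=\sum_{m=1}^3\frac{s^m}{m!}\partial_s^mF(y,0)+F^*.$$
By Proposition \ref{profile}, logarithms in $\int_0^R\partial_s^mF(y,0)q_\alpha\psi_\alpha^2\dd y$ accompany only non-negative powers of $R$. Integration in $s$ supplies a factor $R^{m+1}$, so these terms do not contribute.

For $s\leq y$, $\partial_s^4F$ expands in homogeneous functions of degree at most $-3$, without logarithms. So $F^*q_\alpha\psi_\alpha^2$ is integrable in $y$, and its integral over $\{s\leq R\leq y\}$ expands in pure powers of $R$. We are left with $\int_0^RT(s)\dd s$, where
$$T(s)=\int_0^\infty F^*q_\alpha\psi_\alpha^2\dd y.$$

By \eqref{F}, $\partial_s^4F=-\cL_\alpha\partial_s^2F$. For fixed $s$, both $q_\alpha$ and $\partial_s^2F$ are $O(y^{-1})$, with $y$-derivatives $O(y^{-2})$. So we can integrate by parts without boundary terms. Using $\partial_s^2F=\int_0^\infty n_\alpha\phi_t^\alpha e^{-ts}\dd t$ and \eqref{Lq}, we obtain
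$$T^{(4)}(s)=-\int_0^\infty(\partial_s^2F)(\cL_\alpha q_\alpha)\psi_\alpha^2\dd y=\frac8\pi\int_0^\infty Q_\alpha(t)^2e^{-ts}\dd t.$$
Since $Q_\alpha$ is even, Watson's lemma gives
$$T^{(4)}(s)=cs^{-1}+c's^{-3}+24\cdot\frac8\pi\kappa_\alpha s^{-5}+O(s^{-7}).$$
Thus $T(s)=\frac8\pi\kappa_\alpha s^{-1}+O(s^{-3})$, up to a cubic polynomial and multiples of $s^3\ln s$ and $s\ln s$. Integration over $[0,R]$ proves the claim.

\subsection{The sign of $\kappa_\alpha$}
Let $m_{2\alpha}=0$. If $m_\alpha=2$, then $V_\alpha=0$ and $\kappa_\alpha=0$.

If $m_\alpha=1$, then $(y^2V_\alpha)'>0$ and $|\bb_\alpha(t)|^{-2}=\tanh(\pi t)/(\pi t)$. Hence
$$Q_\alpha(t)^2=\Big(1-\frac{\pi^2t^2}3+\frac{2\pi^4t^4}{15}-\cdots\Big)\Big(\int_0^\infty\frac{(y^2V_\alpha)'}y\,\psi_\alpha^2\,\phi_t^\alpha\dd y\Big)^2.$$
By Harish-Chandra's integral formula, $t\mapsto\phi_t^\alpha(y)$ is the Fourier transform of an even probability measure. So the Taylor coefficients in $t^2$ of each factor alternate in sign, starting with a positive one. Therefore $\kappa_\alpha>0$.

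If $m_\alpha=4$, then
$$\psi_\alpha(y)=y\coth y-1,\qquad\psi_\alpha(t,y)=\frac{(\coth y-\partial_y)\sin ty}{t\sqrt{1+t^2}}.$$
Direct computation gives
$$(\partial_y^2-V_\alpha)^2(y^2\psi_\alpha)=\frac{4(y^2V_\alpha)'}y\psi_\alpha,\qquad(\coth y+\partial_y)(y^2\psi_\alpha)=2y^2\coth y+y^3-2y.$$
For $t>0$ we integrate by parts, with integrals summed in the sense of Abel. In that sense odd polynomials have zero sine transform, and $\int_0^\infty\coth y\sin ty\dd y=\frac\pi2\coth\frac{\pi t}2$. With $z=\pi t/2$ we get
$$Q_\alpha(t)=\frac{t^3}{2\sqrt{1+t^2}}\int_0^\infty y^2\coth y\sin ty\dd y=-\frac{z^3\cosh z}{\sqrt{1+t^2}\,\sinh^3z}.$$
Since $z^3\cosh z/\sinh^3z=1-z^4/15+O(z^6)$, it follows that $\kappa_\alpha=1-\pi^4/120>0$.

Every root of a reduced system is conjugate to a simple one. So under the last hypothesis of Theorem \ref{T3}, all terms of \eqref{beta} are non-negative and at least one is positive. \qed

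\end{document}
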